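\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
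\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bulk density of Lee--Yang zeros]{Smooth bulk density of Lee--Yang zeros at all temperatures for spread-out Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the limiting distribution of the Lee--Yang zeros of translation-invariant, finite-range Ising ferromagnets on $\Z^d$, $d\ge2$. The conjecture that this distribution has a density dates from 1952 and has been proved at very low temperature. We prove it in the bulk, at every temperature, for spread-out interactions.

More precisely, add to an arbitrary finite-range ferromagnet a Kac interaction of any fixed strength $b>0$ and finite range $R$. On each compact subset of the bulk of the mean-field limit, the zeros then have a strictly positive $C^\infty$ density for all sufficiently large $R$. This density converges uniformly to the mean-field density, and the mass of the singular part, if there is one, tends to zero.

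The proof rests on a finite-volume criterion for smoothness, valid for every finite-range ferromagnet, which we verify by a complex saddlepoint calculation. The immediate vicinity of the Yang--Lee edge and the purely nearest-neighbor model at high temperature remain open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The circle theorem of Lee and Yang \cite{LY} says that the partition function of an Ising ferromagnet can vanish only when the magnetic field is purely imaginary, $h=i\theta$. In the thermodynamic limit the zeros are distributed according to a probability measure $\mu$ on $\R/\pi\Z$, which determines the equation of state. Lee and Yang described this measure by a density. On $\Z^d$, $d\ge2$, it is believed that $\mu$ is absolutely continuous at every temperature, with a density that is continuous and positive inside an arc; see \cite{BLR,CHJR} for precise conjectures.

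Biskup, Borgs, Chayes, Kleinwaks and Koteck\'y \cite{BBCKK,BBCK} proved that $\mu$ has a $C^2$ density at sufficiently low temperature, using Pirogov--Sinai theory. We know of no result giving a density on any part of the support of $\mu$ above the critical temperature, for any finite-range ferromagnet that is genuinely at least two-dimensional; see \cite{CHJR,JN} for the status of the question. More is known in solvable geometries. The measure is absolutely continuous on the diamond hierarchical lattice \cite{BLR}. For the Curie--Weiss model it was identified by Kabluchko \cite{Kab}, and the local distribution of zeros is studied in \cite{LHW}. On a Cayley tree, however, $\mu$ is singular at every positive finite temperature, however large the degree \cite{CHJR}.

The difficulty is that the Boltzmann weights are complex, and the high-temperature expansion cannot converge where the zeros lie. One expects two phases to coexist there. Above the critical temperature they are not perturbations of ground states, but correspond to a pair of complex saddlepoints. The Lebowitz--Penrose theorem \cite{LP} identifies the weak limit of $\mu$ as the range of the interaction diverges, but weak convergence says nothing about regularity at a finite range. The contour methods for Kac models of finite range \cite{BZ,CP} concern real fields.

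Our \emph{main result}, Theorem~\ref{thm:main}, treats the interaction $J+bD_R$. Here $J$ is any finite-range ferromagnetic interaction, $b>0$ is arbitrary, and $D_R$ is a probability kernel of range $R$. The inverse temperature is absorbed into $J$ and $b$, so it is unrestricted. Let $\rho_*$ be the density of the weak limit as $R\to\infty$, and call $\cB=\{\rho_*>0\}$ the bulk. We prove that on any compact subset of $\cB$ the zeros have a positive $C^\infty$ density for every sufficiently large \emph{finite} $R$. The choice $J=0$ gives the usual spread-out Ising model. Another choice is the nearest-neighbor model, at any temperature, with an arbitrarily weak finite-range tail.

This does not settle the whole conjecture. For fixed $R$ we leave out a neighborhood of the complement of $\cB$, whose mass tends to zero as $R\to\infty$. It contains the Yang--Lee edges, where the density is predicted to be singular \cite{Fisher}. We also need $b>0$.

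Our \emph{second result}, Theorem~\ref{thm:crit}, is a sufficient criterion for smoothness that applies to every finite-range ferromagnet. It asks for a local observable $\Pi$ that behaves like the indicator of one phase, uniformly over all boundary conditions with the Lee--Yang property. The key observation is that bounds which are uniform in this sense multiply over disjoint regions, even though the weights are complex (Lemma~\ref{lem:glue}). A majority rule of the kind familiar from block renormalization then squares the error each time the scale is doubled. No cluster expansion is required.

To verify the criterion we remove a small Curie--Weiss interaction from one block and restore it by a Gaussian integral. The saddlepoint of this integral lies inside the zero-free half-plane. There the mean-field equation can be derived and solved for all such boundary conditions at once.

Several ingredients come from earlier work. The algebra of stable polynomials is due to Asano and Ruelle \cite{Asano,Ruelle}; see also \cite{BB}. The deduction of locality from the absence of zeros follows Penrose and Lebowitz \cite{PL}. The equation for $\rho_*$, and the monotonicity that selects our contour, are standard in free convolution \cite{Biane}. Saddlepoint analysis of the Curie--Weiss model in a complex field appears in \cite{Kab}. The Schur test in Subsection~\ref{ssec:mf} is related to the stability analysis of quadratic vector equations in \cite{AEK}.

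Section~\ref{sec:setting} sets up the model, and Section~\ref{sec:main} states the main result. The criterion is proved in Section~\ref{sec:crit} and verified in Section~\ref{sec:verify}. Three auxiliary lemmas are proved in the appendix.

\section{Notation. Problem setting}\label{sec:setting}

Throughout, $d\ge2$, $|x|$ is the maximum norm on $\Z^d$, $\HH=\{\re z>0\}$, and $d_\HH$ is the hyperbolic distance on $\HH$. An \emph{interaction} is an even function $\cJ:\Z^d\to[0,\infty)$ supported in $\{|x|\le r\}$ for some $r\ge1$. For a finite set $X\subset\Z^d$, complex fields $h_x$, and $\s\in\{\pm1\}^X$, put
\[
w_X(\s)=\exp\Big\{\tfrac12\sum_{x,y\in X}\cJ(x-y)\s_x\s_y+\sum_{x\in X}h_x\s_x\Big\}.
\]
Let $\partial X=\{x\in X:\dist(x,X^c)\le r\}$ and $X^\circ=X\setminus\partial X$.

\subsection{Stable weights}

A \emph{weight} on $X$ is a function $W:\{\pm1\}^X\to\mathbb C$. We write $\sum W$ for its total mass. Its \emph{magnetization} at $x$ is $m_x=\sum\s_xW/\sum W$. The weight is \emph{stable} if the polynomial
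\[
P_W(z)=\sum_\s W(\s)\prod_{x:\,\s_x=-1}z_x
\]
has no zeros in the open unit polydisc. It has \emph{margin} $\eta>0$ if $We^{-\eta\sum_x\s_x}$ is stable. Let $\cS$ be the class consisting of the stable weights and the zero weight. We use four facts.

\begin{enumerate}
\item[(S1)] A product of stable weights is stable. This is the Asano contraction lemma \cite{Asano,Ruelle}. The weights $1$, $1+\s_x$, $e^{h\s_x}$ with $\re h\ge0$, and $e^{c\s_x\s_y}$ with $c\ge0$ are stable.

\item[(S2)] By Hurwitz's theorem, $\cS$ is closed under limits and under taking marginals, that is, summing out spins.

\item[(S3)] If $W$ has margin $\eta$, then so do its marginals, and
\[
|W(\s)|\le|W(+)|\le(1-e^{-2\eta})^{-|X|}\Big|\sum W\Big|,\qquad \re m_x>0,\qquad |m_x|\le\coth\eta.
\]

\item[(S4)] If $W$ has margin $\eta$ and $\|f\|_\infty\le\eta/2$, then the normalized marginals of $W$ and $We^{f\cdot\s}$ on a set $S$ differ by at most $C(\eta,|S|)\|f\|_\infty$.
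\end{enumerate}

For the first inequality in (S3), set $z_x=z$ where $\s_x=-1$ and $z_x=0$ elsewhere, and compare the two extreme coefficients of the resulting polynomial. For the second, factor $P_W(z,\dots,z)$. The bounds on $m_x$ come from the one-site marginal. Fact (S4) follows from (S3) and the Schwarz lemma.

\begin{lemma}\label{lem:local}
For every interaction there is a holomorphic function $m:\HH\to\HH$ with the following property. Let $S=[-n,n]^d$, let the field be a constant $h$, and let $E$ be a stable weight on $\partial S$. As $n\to\infty$, the magnetization of $w_SE$ at the origin tends to $m(h)$. For each $\eta>0$, the convergence is uniform in $E$ and in $\re h\ge\eta$.
\end{lemma}

In a constant field, the partition function of a cube $\Lambda$ is $\sum w_\Lambda=c\prod_{j=1}^{|\Lambda|}\sinh(h-i\theta_j)$ with real $\theta_j$. By Lemma~\ref{lem:local}, its logarithmic derivative divided by $|\Lambda|$ tends to $m$. Hence the empirical measures of the $\theta_j$ converge weakly to a probability measure $\mu$ on $\R/\pi\Z$, the \emph{Lee--Yang measure}, and
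\begin{equation}\label{poisson}
m(h)=\int\coth(h-i\theta)\,\mu(\dd\theta),\qquad \mu=\lim_{\eta\downarrow0}\tfrac1\pi\re m(\eta+i\theta)\,\dd\theta\quad\text{weakly}.
\end{equation}

\subsection{Spread-out interactions and the bulk}

Fix an interaction $J$ and a number $b>0$. We study $\cJ=J+bD_R$, $R\in\mathbb N$, under the following assumption.

\begin{assumption}\label{ass:kernel}
The functions $D_R$ are even and have sum one. Moreover:
\begin{enumerate}
\item There is $A\ge1$ such that $A^{-1}R^{-d}\,1_{\{|x|\le R/A\}}\le D_R(x)\le AR^{-d}\,1_{\{|x|\le R\}}$.
\item For every $v\in\Z^d$, $\sum_x|D_R(x+v)-D_R(x)|\to0$ as $R\to\infty$.
\end{enumerate}
\end{assumption}

The uniform distribution on $\{|x|\le R\}$ is an example. Let $\mu_R$ be the Lee--Yang measure of $J+bD_R$. Let $M$ be the function of Lemma~\ref{lem:local} for the interaction $J$ alone. The \emph{bulk} $\cB$ is the set of $\theta\in\R/\pi\Z$ for which the mean-field equation
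\begin{equation}\label{mf}
m_*=M(i\theta+bm_*)
\end{equation}
has a solution $m_*\in\HH$. Put $\rho_*(\theta)=\re m_*/\pi$ on $\cB$ and $\rho_*=0$ elsewhere.

\begin{lemma}\label{lem:bulk}
The solution of \eqref{mf} in $\HH$ is unique, $\cB$ is open, $\rho_*$ is continuous on $\cB$, and $\int_\cB\rho_*=1$. For all $z\in\HH$,
\begin{equation}\label{Mbound}
|M(z)|^2\le1+\re M(z)/\re z.
\end{equation}
If $\theta\in\cB$ and $z_*=i\theta+bm_*$, then there is $q<1$ such that
\begin{equation}\label{pick}
b\,|M(z)-m_*|\le q\,\big(b\re M(z)/\re z\big)^{1/2}\,|z-z_*|,\qquad z\in\HH.
\end{equation}
\end{lemma}

\section{Main result and its consequences}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $J$ be any interaction, let $b>0$, and let Assumption~\ref{ass:kernel} hold. For every compact $\cK\subset\cB$ there is $R_0$ such that, for $R\ge R_0$, the measure $\mu_R$ is absolutely continuous on a neighborhood of $\cK$, with a strictly positive $C^\infty$ density $\rho_R$. Moreover,
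\[
\lim_{R\to\infty}\ \sup_{\theta\in\cK}|\rho_R(\theta)-\rho_*(\theta)|=0.
\]
\end{theorem}

\begin{corollary}\label{cor:tv}
The measures $\mu_R$ converge to $\rho_*(\theta)\dd\theta$ in total variation. In particular, the mass of the singular part of $\mu_R$ tends to zero.
\end{corollary}

\begin{corollary}\label{cor:dense}
For every interaction $J$ and every $\e>0$ there is a finite-range interaction $J'\ge J$, with $\sum_x|J'(x)-J(x)|\le\e$, whose Lee--Yang measure has a positive $C^\infty$ density on an open set of mass at least $1-\e$.
\end{corollary}

Both corollaries follow by choosing $\cK$ with $\int_\cK\rho_*$ close to one, which Lemma~\ref{lem:bulk} allows. For the second, take $b=\e$.

\begin{remark}
If $\sum_xJ(x)+b<1$, the model is above its critical temperature for every $R$, by the mean-field bound \cite{Gri}. For $J=0$ and $b<1$ we have $M=\tanh$, and $\cB$ is the arc $|\theta-\pi/2|<\arcsin\sqrt b+\sqrt{b-b^2}$; see \cite{Kab}. Theorem~\ref{thm:main} covers every closed subarc.
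\end{remark}

\section{A sufficient criterion}\label{sec:crit}

In this section the interaction is arbitrary. Suppose that all fields lie in $\HH$. For a function $O$ of the spins in $X$ and a weight $E$ on $\partial X$, put $Z_X^E(O)=\sum Ow_XE$. Let $\tr_XO$ be the marginal of $Ow_X$ on $\partial X$. We write $O\preceq_X\Pi$ if
\[
\tr_X\Pi\in\cS\qquad\text{and}\qquad |Z_X^E(O)|\le|Z_X^E(\Pi)|\quad\text{for every stable weight $E$ on }\partial X.
\]
This relation is transitive, and bounds of the form $O_j\preceq_X\lambda_j\Pi$ with $\lambda_j>0$ can be added.

Fix $L\in\mathbb N$. The sets $\Z^d\cap2^kL\big(j+[0,1)^d\big)$, $j\in\Z^d$, are the \emph{cubes of level $k$}. Those of level zero are \emph{cells}. Two cubes of the same level are \emph{adjacent} if they share a face. Suppose that each cell $Q$ carries a stable weight $\Pi_Q$, and that these weights are translates of one another. Fix $\theta_0\in\R$ and $\gamma,g_0>0$, and put
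\[
\cD=\{h\in\HH:|h-i\theta_0|<\gamma\}.
\]
A field is \emph{admissible} if $h_x=h+g_x$ with $h\in\cD$ and $0\le g_x\le g_0$.

\begin{assumption}\label{ass:crit}
There are $a,N\ge1$ and $\e>0$ such that, for all admissible fields, all adjacent cells $Q,Q'$, and all $x\in Q$,
\begin{align}
1-\Pi_Q&\preceq_Q a\,\Pi_Q,\label{A1}\\
\Pi_Q(1-\Pi_{Q'})&\preceq_{Q\cup Q'}\e\,\Pi_Q\Pi_{Q'},\label{A2}\\
\s_x\preceq_QN\,\Pi_Q,\qquad \s_x\Pi_Q&\preceq_QN\,\Pi_Q.\label{A3}
\end{align}
\end{assumption}

Let $\Lambda_n=[-2^nL,2^nL)^d$. Denote by $m_n^\Pi(h)$ the magnetization at the origin of the weight $w_{\Lambda_n}\prod_Q\Pi_Q$, where the field is a constant $h$ and the product runs over the cells in $\Lambda_n$.

\begin{theorem}\label{thm:crit}
There are $\e_*,C>0$, depending only on $d$ and $a$, with the following property. If Assumption~\ref{ass:crit} holds with $\e\le\e_*$, then $m$ and each of its derivatives are bounded on $\cD$. Hence $\mu$ has a $C^\infty$ density on $\{|\theta-\theta_0|<\gamma\}$. In addition,
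\begin{equation}\label{close}
\limsup_{n\to\infty}d_\HH\big(m(h),m_n^\Pi(h)\big)\le C\e,\qquad h\in\cD.
\end{equation}
\end{theorem}

For example, the nearest-neighbor model with coupling $\beta$ satisfies the assumption with $L=1$, $\Pi_{\{x\}}=(1+\s_x)/2$, $a=1$, $N=2$ and $\e=e^{-2\beta}$, by (S3). This recovers the existence of the density at low temperature.

In the rest of this section, $C$ denotes constants that depend only on $d$ and $a$.

\subsection{Multiplying local bounds}

\begin{lemma}\label{lem:glue}
Let $X_1,\dots,X_n$ be disjoint subsets of $X$, and let $O_i\preceq_{X_i}\Pi_i$. Put $Y=X\setminus\bigcup_iX_i^\circ$. Then:
\begin{enumerate}
\item for $|\tau|\le1$, the marginal of $w_X\prod_i(\Pi_i+\tau O_i)$ on $Y$ belongs to $\cS$;
\item $\prod_iO_i\preceq_X\prod_i\Pi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Test the relation $O_i\preceq_{X_i}\Pi_i$ with the stable weights $E(\s)=\prod_{x:\,\s_x=-1}z_x$, $|z_x|<1$. This gives $|P_{\tr O_i}|\le|P_{\tr\Pi_i}|$ on the open polydisc. If some $\tr_{X_i}\Pi_i$ is zero, then so is $\tr_{X_i}O_i$, and both claims are trivial. Otherwise $\tr_{X_i}(\Pi_i+\tau O_i)$ is stable for $|\tau|<1$.

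The marginal in (1) is the product of these traces and of $w_X/\prod_iw_{X_i}$. The last factor is a stable weight on $Y$. Thus the marginal is stable for $|\tau|<1$ by (S1), and (1) follows by (S2). Since $\partial X\subset Y$, taking $\tau=0$ shows that $\tr_X\prod_i\Pi_i\in\cS$.

Now let $E$ be stable on $\partial X$ and let $\eta>0$. The polynomial
\[
\tau\mapsto Z_X^E\Big(e^{\eta\sum_{y\in Y}\s_y}\prod_i(\Pi_i+\tau O_i)\Big)
\]
has degree at most $n$ and no zeros in the open unit disc. Its coefficient of $\tau^n$ is therefore at most its constant term in modulus. Let $\eta\to0$.
\end{proof}

\subsection{Renormalization}

We define $\Pi_Q$ on all levels by a majority rule. Given a family of cubes $Q_i$ of level $k$ and a set $S$ of indices, write
\[
\Pi^S=\prod_{i\in S}(1-\Pi_{Q_i})\prod_{i\notin S}\Pi_{Q_i},\qquad\text{so that}\qquad\sum_S\Pi^S=1.
\]
If $Q$ has level $k+1$ and children $Q_1,\dots,Q_p$, where $p=2^d$, put
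\[
\Pi_Q=\sum_{|S|<p/2}\Pi^S,\qquad \widehat\Pi_Q=\Pi^\varnothing=\prod_{i=1}^p\Pi_{Q_i}.
\]

\begin{lemma}\label{lem:rg}
If $\e_*$ is small enough, then \eqref{A1}--\eqref{A3} hold for cubes of level $k$ with constants
\[
a_k\le2a,\qquad \e_k=C^{-1}(C\e)^{2^k},\qquad N_k=C^kN.
\]
If $Q$ has level $k+1$ and $\Pi',\Pi''$ are any two of $\Pi_Q,\widehat\Pi_Q,\Pi_{Q_1},\dots,\Pi_{Q_p}$, then for all admissible fields
\begin{equation}\label{compare}
\Pi'-\Pi''\preceq_QC\e_k\,\Pi''.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{A1}--\eqref{A3} at level $k$. Consider at most $2p$ cubes of level $k$, with union $X$. Suppose that there are $\nu$ disjoint adjacent pairs among them, each with exactly one member in $S$. Apply \eqref{A2} to these pairs and \eqref{A1} to the other members of $S$. Lemma~\ref{lem:glue} gives
\begin{equation}\label{cut}
\Pi^S\preceq_X(2a)^{2p}\e_k^\nu\,\Pi^\varnothing.
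\end{equation}

Both $\Pi_Q-\widehat\Pi_Q$ and $\Pi_{Q_i}-\widehat\Pi_Q$ are sums of terms $\Pi^S$ with $0<|S|<p$. For such $S$ we may take $\nu=1$, so both differences are $\preceq_QC\e_k\widehat\Pi_Q$. When $C\e_k\le1/2$, Lemma~\ref{lem:glue}(1) shows that $\tr_Q\Pi_Q$ and $\tr_Q\Pi_{Q_i}$ lie in $\cS$. The triangle inequality then gives \eqref{compare}.

Writing $1-\Pi_Q=(1-\Pi_{Q_1})+(\Pi_{Q_1}-\Pi_Q)$, we obtain \eqref{A1} with $a_{k+1}=a_k+C\e_k$. By \eqref{A1}, \eqref{A3} and Lemma~\ref{lem:glue}, $\s_x\Pi^S\preceq_QCN_k\widehat\Pi_Q$ for every $S$. Summation gives \eqref{A3} with $N_{k+1}=CN_k$.

Finally, let $Q,Q'$ be adjacent cubes of level $k+1$. Their children form a $4\times2\times\dots\times2$ grid. Because $d\ge2$, this grid stays connected after the removal of any one vertex. The function $\Pi_Q(1-\Pi_{Q'})$ is a sum of terms $\Pi^S$ in which both $S$ and its complement have at least two elements. For each such $S$ there are two disjoint edges joining $S$ to its complement. Otherwise all the joining edges would share a vertex, and removing that vertex would disconnect the grid. By \eqref{cut} with $\nu=2$, followed by \eqref{compare} and Lemma~\ref{lem:glue},
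\[
\Pi_Q(1-\Pi_{Q'})\preceq_{Q\cup Q'}C\e_k^2\,\widehat\Pi_Q\widehat\Pi_{Q'}\preceq_{Q\cup Q'}4C\e_k^2\,\Pi_Q\Pi_{Q'}.
\]
Thus we may take $\e_{k+1}=C\e_k^2$. For small $\e_*$ we have $\sum_k\e_k\le2\e$ and $a_k\le2a$, which closes the induction.
\end{proof}

\subsection{Crossing the imaginary axis}

For a cube $Q$ of level $k$ and $\zeta\in\mathbb C$, put
\[
t_k=\min(1,g_0,1/N_k),\qquad \eta_k=\frac{t_k}{30|Q|},\qquad e_Q=\prod_{x\in Q}(1+\s_x\tanh\zeta).
\]
Up to the factor $(\cosh\zeta)^{|Q|}$, multiplying by $e_Q$ adds $\zeta$ to the field on $Q$. The numbers $\eta_k$ decay only exponentially in $k$, whereas the $\e_k$ decay doubly exponentially.

\begin{lemma}\label{lem:ext}
Let $Q$ have level $k$, and suppose that $O\preceq_Q\lambda\Pi_Q$ for all admissible fields. Then, for every constant field $h\in\cD$ and every $|\zeta|\le\eta_k$,
\[
(e_Q-1)\Pi_Q\preceq_Q\tfrac12\Pi_Q,\qquad e_QO\preceq_Q3\lambda\,e_Q\Pi_Q.
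\]
\end{lemma}

\begin{proof}
Write $Z=Z_Q^E$ and $t=t_k$. By \eqref{A3} at level $k$ and Gronwall's inequality, for every $T\subset Q$,
\[
\big|Z\big(Oe^{t\sum_{x\in T}\s_x}\big)\big|\le\lambda\big|Z\big(\Pi_Qe^{t\sum_{x\in T}\s_x}\big)\big|\le\lambda e^{|T|}|Z(\Pi_Q)|.
\]
Since $\s_x=(e^{t\s_x}-\cosh t)/\sinh t$, it follows that
\[
\Big|Z\Big(O\prod_{x\in S}\s_x\Big)\Big|\le\lambda(5/t)^{|S|}|Z(\Pi_Q)|,\qquad S\subset Q.
\]
Expand $e_Q$ and use $(1+5|\tanh\zeta|/t)^{|Q|}\le e^{1/3}<3/2$. We get $|Z((e_Q-1)O)|\le\frac\lambda2|Z(\Pi_Q)|$. The case $O=\Pi_Q$, $\lambda=1$ is the first claim. It implies $|Z(\Pi_Q)|\le2|Z(e_Q\Pi_Q)|$ and, by Lemma~\ref{lem:glue}(1), $\tr_Q(e_Q\Pi_Q)\in\cS$. The second claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

For $0\le k\le n$, let $Z_k(h)$ be the total mass of $w_{\Lambda_n}\prod_Q\Pi_Q$. Here the field is a constant $h$, and the product runs over the cubes of level $k$ in $\Lambda_n$. This is an entire function of $h$. Put $p_{n,k}=|\Lambda_n|^{-1}\log|Z_k|$, and fix $h\in\cD$.

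We have $Z_0(h)\ne0$ by (S1). Let $|\zeta|\le\eta_0$, and insert the factors $e_Q$ one cell at a time. By Lemmas~\ref{lem:ext} and~\ref{lem:glue}, each insertion multiplies the total mass by a number within $1/2$ of one. Hence $Z_0(h+\zeta)\ne0$ and $|p_{n,0}(h+\zeta)-p_{n,0}(h)|\le1$.

Next let $|\zeta|\le\eta_{k+1}$. For a cube $Q$ of level $k+1$, \eqref{compare} and Lemma~\ref{lem:ext} give
\[
e_Q\widehat\Pi_Q-e_Q\Pi_Q\preceq_QC\e_k\,e_Q\Pi_Q.
\]
In particular, both $e_Q\widehat\Pi_Q$ and $e_Q\Pi_Q$ have traces in $\cS$. Replace the first by the second, one cube at a time, and apply Lemma~\ref{lem:glue}. By induction on $k$,
\[
Z_{k+1}(h+\zeta)\ne0,\qquad |p_{n,k+1}(h+\zeta)-p_{n,k}(h+\zeta)|\le C\e_k.
\]
These differences are harmonic in $\zeta$. Consequently every partial derivative of $p_{n,n}$ of order $j\ge1$ is bounded on $\cD$ by
\begin{equation}\label{deriv}
C_j\Big(\eta_0^{-j}+\sum_{k\ge0}\e_k\,\eta_{k+1}^{-j}\Big)<\infty,
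\end{equation}
uniformly in $n$.

We now remove the $2^d$ factors of level $n$. Replace each $\Pi_Q$ by $\Pi_{Q_1}$, where $Q_1$ is the child containing a corner of $\Lambda_n$, and repeat down to level zero. We arrive at the weight $W_n$, the product of $w_{\Lambda_n}$ and of the $\Pi_Q$ over the $2^d$ corner cells. By \eqref{compare} and Lemma~\ref{lem:glue}, $|Z_n(h)|$ and $|\sum W_n|$ differ by a bounded factor. By (S3), applied to the marginals on the corner cells, $|\sum W_n|$ and $|\sum w_{\Lambda_n}|$ also differ by a factor bounded independently of $n$. Thus $p_{n,n}$ converges on $\cD$ to
\[
p(h)=\lim_{n\to\infty}|\Lambda_n|^{-1}\log\Big|\sum w_{\Lambda_n}\Big|,
\]
which is the real part of a primitive of $m$. The bounds \eqref{deriv} pass to the limit. Together with \eqref{poisson}, this proves the smoothness assertions.

It remains to prove \eqref{close}. Interpolate between levels $k$ and $k+1$ by the weight
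\[
w_{\Lambda_n}\prod_Q\big(\widehat\Pi_Q+\tau(\Pi_Q-\widehat\Pi_Q)\big),\qquad|\tau|\le1/(C\e_k).
\]
At every level the origin is a corner of the cube containing it, so it lies in no $Q^\circ$. By \eqref{compare} and Lemma~\ref{lem:glue}(1), the marginal $(W_+(\tau),W_-(\tau))$ at the origin belongs to $\cS$. This means that $|W_-|\le|W_+|$.

The rational function $W_-/W_+$ is therefore holomorphic in this disc and bounded by one. At $\tau=0$ its modulus is less than one, by (S3) for $k=0$ and by induction thereafter. The magnetization is its Cayley transform. By the Schwarz--Pick lemma, the magnetizations at $\tau=0$ and $\tau=1$ are within hyperbolic distance $C\e_k$. The same argument applies to each replacement of $\Pi_Q$ by $\Pi_{Q_1}$.

Summing over $k$, we find that $m_n^\Pi(h)$ is within distance $C\e$ of the magnetization of $W_n$ at the origin. The latter tends to $m(h)$ by Lemma~\ref{lem:local}.\qed

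\section{Verification of the criterion for spread-out interactions}\label{sec:verify}

Let $\cJ=J+bD_R$, with $R$ so large that we may take $r=R$. Fix $\theta_0\in\cB$, let $m_*$ solve \eqref{mf} at $\theta_0$, and put $z_*=i\theta_0+bm_*$. Constants $C,c>0$ may now depend on $d,J,b,A,\theta_0$ only.

Partition $\Z^d$ into \emph{blocks} $s\big(j+[0,1)^d\big)$ of side $s=\lfloor R/(2A)\rfloor$ and volume $V=s^d$. By Assumption~\ref{ass:kernel}, there is $c_0>0$ such that
\begin{equation}\label{c0}
bD_R(x-y)\ge c_0/V\quad\text{whenever $x,y$ lie in equal or adjacent blocks.}
\end{equation}
Take $L=(2\ell+1)s$, with $\ell$ to be chosen, and let $B_Q$ be the central block of the cell $Q$. Writing $S_B=\sum_{x\in B}\s_x$, we shall use
\begin{equation}\label{Pi}
\Pi_Q=\exp\big\{K\big(S_{B_Q}/V-m_*\big)\big\},
\end{equation}
where $K$ is a large constant.

Below, $X$ is a cell, a union of two adjacent cells, or $[-L,L)^d$. The block $B$ is the central block of one of its cells, and $E$ is a stable weight on $\partial X$. A site $x\in X$ is \emph{deep} if $\dist(x,X^c)>\ell s$. It is \emph{regular} if $\dist(x,X^c)>2R$ and the cube of radius $\sqrt R$ about $x$ is either contained in $B$ or disjoint from $B$.

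\subsection{A macroscopic field on one block}\label{ssec:mf}

We first need to know that a positive field on one block can offset a negative field on the next, with an efficiency that does not deteriorate as $R\to\infty$.

\begin{lemma}\label{lem:transmit}
For all $\beta,\eta>0$ there are $\eta'>0$ and $V_0$ with the following property. If $B_1,B_2$ are disjoint sets of size $V\ge V_0$, then the weight
\[
\exp\Big\{\frac{\beta}{4V}(S_{B_1}+S_{B_2})^2+\eta S_{B_1}-\eta'S_{B_2}\Big\}
\]
is stable.
\end{lemma}

Consider the weights
\begin{equation}\label{W}
W=w_XE\,\exp\{uS_B-\kappa S_B^2/(2V)\},
\end{equation}
where $w_X$ has fields $h+g_x$ and
\begin{equation}\label{params}
h\in\HH,\quad|h-i\theta_0|\le\gamma,\quad0\le g_x\le2/R,\quad0\le\kappa\le\gamma,\quad|u|\le\gamma,\quad\re u\ge\eta.
\end{equation}

\begin{proposition}\label{prop:mf}
For every $\delta>0$ there are $\ell$ and $\gamma\in(0,c_0/2]$ such that the following holds for each $\eta>0$ and all $R\ge R_0(\delta,\eta)$. For every weight \eqref{W} satisfying \eqref{params},
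\[
|m_x-m_*|\le\delta\quad\text{at all deep regular sites,}\qquad\Big|\frac1V\sum_{x\in B}m_x-m_*\Big|\le\delta.
\]
\end{proposition}

\begin{proof}
The long-range couplings of $W$ are $bP_{xy}$, where
\[
P_{xy}=D_R(x-y)-\frac{\kappa}{bV}1_{\{x,y\in B\}},\qquad \tfrac12D_R(x-y)\le P_{xy}\le D_R(x-y).
\]
Terms $o(1)$ refer to $R\to\infty$ with $\delta,\ell,\gamma,\eta$ fixed. They are uniform in all the other data.

\smallskip
\emph{Step 1: a uniform margin.} Take a spanning tree of the adjacency graph of the blocks in $X$, rooted at $B$. Assign the number $\eta$ to $B$. If a block has been assigned $\eta_1$, apply Lemma~\ref{lem:transmit} to it and to each of its children, with $\beta=c_0/(2d)$ and with $\eta_1/(2d+1)$ in place of $\eta$. Assign the resulting $\eta'$ to the child.

Divide $W$ by the product of these stable weights. By \eqref{c0}, all couplings remain nonnegative. On a block that was assigned $\eta_1$, the remaining field has real part at least $\eta_1/(2d+1)$. The number of blocks does not depend on $R$, so by (S1) the weight $W$ has a margin independent of $R$.

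By (S4), we can add a constant field $\omega\in(0,\gamma]$, independent of $R$, while changing each $m_x$ by at most $\delta/2$. We do so, and from now on write $h_x$ for the total field. Then $\re h_x\ge\omega$ and $|h_x-i\theta_0|\le4\gamma$ for large $R$.

\smallskip
\emph{Step 2: the mean-field equation.} Put $z_x=h_x+b\sum_{y\in X}P_{xy}m_y$. We claim that
\begin{equation}\label{cavity}
m_x=M(z_x)+o(1)\quad\text{at all regular sites.}
\end{equation}
Fix $n$, and let $S$ be the cube of radius $n$ about a regular site $x$. Obtain $W'$ from $W$ by deleting the long-range bonds that meet $S$. This weight has margin $\omega$. Let $\pi$ be its normalized marginal on $S$, let $m'_y$ be its magnetizations, and put $H=b\sum_{y\notin S}P_{xy}m'_y$. Then $\re H\ge0$ and $|H|\le b\coth\omega$.

Fix $\xi\in\{\pm1\}^S$ and $|\tau|\le1$. On $X\setminus S$ consider the field
\[
f_y=b\tau P_{xy}+b\sum_{v\in S}P_{vy}\xi_v.
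\]
It satisfies $\|f\|_\infty=o(1)$ and $\|f\|_1=O(1)$. By (S4), inserting it in $W'$ changes $\pi$ by $o(1)$. Integrating along the fields $tf$, $0\le t\le1$, also shows that it multiplies the total mass by $\exp\{\sum_yf_ym'_y+o(1)\}$. Assumption~\ref{ass:kernel}(2) and regularity give $\sum_y|P_{vy}-P_{xy}|=o(1)$ for $v\in S$. The long-range bonds inside $S$ contribute a factor $1+o(1)$ that depends only on $\xi$. Therefore
\begin{equation}\label{cavity2}
\frac1{\sum W'}\sum_{\s:\,\s_S=\xi}W(\s)\,e^{b\tau\sum_{y\notin S}P_{xy}\s_y}=e^{\tau H}\,\pi(\xi)\,e^{H\sum_{v\in S}\xi_v}+o(1).
\end{equation}

By (S3), $|\pi(+)|\ge2^{-|S|}$, and hence $\sum_\xi\pi(\xi)e^{H\sum\xi_v}$ is bounded away from zero. Sum \eqref{cavity2} over $\xi$ and take the logarithmic derivative at $\tau=0$, using Cauchy's estimate. This gives $z_x=h_x+H+o(1)$.

At $\tau=0$, \eqref{cavity2} shows that $m_x$ is within $o(1)$ of the magnetization at $x$ of $\pi e^{H\sum\xi_v}$. This last weight is the model with interaction $J$ on $S$, with a stable boundary weight and with fields $h_v+H=z_x+o(1)$. By (S4) and Lemma~\ref{lem:local}, letting $R\to\infty$ and then $n\to\infty$ proves \eqref{cavity}.

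\smallskip
\emph{Step 3: a priori bounds.} Let $X_j=\{x\in X:\dist(x,X^c)>(j+1)R\}$. On $X_1$ define
\[
v_x=\re z_x,\qquad\lambda_x=b\re M(z_x)/v_x,\qquad \varphi_x=|z_x-z_*|,
\]
and regard $P$ as a symmetric matrix on $X_1$. Its row sums are at most one. The irregular sites of $X_1$ carry weight $O(R^{-1/2})$ in each row, and $|m_y|,|M(z_y)|\le\coth\omega$. Use \eqref{cavity}, together with $\re h_x\ge\omega$ and $\re m_y>0$. For large $R$ we obtain
\begin{align}
P(\lambda v)&\le v&&\text{on }X_1,\label{super}\\
\varphi_x&\le C\gamma+b\sum_yP_{xy}|M(z_y)-m_*|&&\text{on }X_2.\label{sub}
\end{align}

Let $T_{xy}=\lambda_x^{1/4}P_{xy}\lambda_y^{1/4}$. By \eqref{super} and Cauchy--Schwarz, $P\sqrt{\lambda v}\le\sqrt v$. Thus the positive vector $\lambda^{1/4}v^{1/2}$ is not increased by $T$, and the Schur test gives
\[
\|T\|_{\ell^2\to\ell^2}\le1.
\]
Let $F$ be the intersection of a block with $X_1$. Testing this bound on $\lambda^{1/4}1_F$ and using \eqref{c0}, we find
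\begin{equation}\label{apriori}
\sum_{x\in F}\sqrt{\lambda_x}\le CV.
\end{equation}
By \eqref{Mbound}, $|M(z_x)|\le1+\sqrt{\lambda_x/b}$. Hence \eqref{sub} and \eqref{apriori} give $\varphi\le C$ on $X_2$. The constants here do not depend on $\omega$, $\ell$ or $\gamma$.

\smallskip
\emph{Step 4: decay away from the boundary.} Put $\psi=\lambda^{1/4}\varphi\,1_{X_2}$. By \eqref{sub} and \eqref{pick} on $X_3$, and by $\varphi\le C$ on $X_2\setminus X_3$,
\[
\psi\le qT\psi+C\lambda^{1/4}\big(\gamma+1_{X_2\setminus X_3}\big).
\]
Choose $\alpha>0$ with $qe^\alpha<1$. Let $x_0$ be deep, so that $x_0\in X_3$ once $\ell$ is large, and put $\chi_x=e^{-\alpha|x-x_0|/R}$. The matrix $T$ has nonnegative entries and range $R$, so $\|\chi T\psi\|_2\le e^\alpha\|\chi\psi\|_2$. With \eqref{apriori} this yields
\[
\|\chi\psi\|_2\le C\sqrt V\,(\gamma+e^{-c\ell}).
\]
Applying \eqref{sub}, \eqref{pick}, Cauchy--Schwarz and \eqref{apriori} once more,
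\[
|z_{x_0}-z_*|\le C\gamma+\frac CV\sum_{|y-x_0|\le R}\lambda_y^{1/4}\psi_y\le C(\gamma+e^{-c\ell}).
\]
Choose $\gamma$ and $\ell$ so that this forces $|M(z_{x_0})-m_*|\le\delta/4$. The first assertion now follows from \eqref{cavity}. The second follows because all sites of $B$ are deep, all but $o(V)$ of them are regular, and $|m_x|\le\coth\omega$.
\end{proof}

\subsection{The saddlepoint integral}\label{ssec:saddle}

The field in \eqref{Pi} is only $K/V$ per site, far weaker than Proposition~\ref{prop:mf} requires. A Gaussian integral bridges this gap.

Let $K\ge4$ be so large that $\delta:=K^{-2}\le\re m_*/8$. Take $\ell,\gamma$ from Proposition~\ref{prop:mf}, and put
\[
g_0=\frac1R,\qquad\kappa=\frac{\gamma}{1+2|m_*|},\qquad\eta=\frac{\kappa\re m_*}2,\qquad\Delta=\{u:|u-\kappa m_*|\le\eta\}.
\]
Every $u\in\Delta$ satisfies the conditions in \eqref{params}. For an admissible field and a stable weight $O$ on $X$, define
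\[
F_O(u)=Z_X^E\big(O\exp\{uS_B-\kappa S_B^2/(2V)\}\big),\qquad\mm_O=\frac{F_O'}{VF_O}.
\]
By (S1) and (S3), $F_O\ne0$ and $\re\mm_O>0$ on $\HH$.

We use two elementary facts. First, suppose that $\mm:\HH\to\HH$ is holomorphic and tends to one at $+\infty$. Its Poisson representation reads
\begin{equation}\label{mono}
\frac{\re\mm(\xi+iy)}{\xi}=\int\frac{\nu(\dd\theta)}{\xi^2+(y-\theta)^2}
\end{equation}
with a nonzero positive measure $\nu$. So the left side has a strictly negative derivative in $\xi>0$. Second,
\begin{equation}\label{reflect}
|e^u+ze^{-u}|^2-|e^{-\bar u}+ze^{\bar u}|^2=2(1-|z|^2)\sinh(2\re u).
\end{equation}

\begin{lemma}\label{lem:saddle}
There is an absolute constant $C_0$ such that the following holds for all large $R$. For each $X,B,E$ and each admissible field there is a number $\cN\ne0$ such that
\[
\Big|\cN^{-1}Z_X^E\big(Oe^{t(S_B/V-m_*)}\big)-1\Big|\le C_0\big(K^{-1}+e^{-t\re m_*}\big),\qquad0\le t\le K,
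\]
for every stable weight $O$ with $|F_O/F_1-1|\le2/K$ on $\Delta$.
\end{lemma}

\begin{proof}
Put $\Phi(u)=V^{-1}\log F_1(u)-u^2/(2\kappa)$, so that $\Phi'=\mm_1-u/\kappa$. By Proposition~\ref{prop:mf}, $|\mm_1-m_*|\le\delta$ on $\Delta$. By Rouch\'e's theorem, $\Phi'$ has a zero $u_*$ with $|u_*/\kappa-m_*|\le\delta$. Let $\Delta'$ be the disc concentric with $\Delta$ of half the radius. Cauchy's estimates show that $|\kappa\Phi''+1|\le1/2$ on $\Delta'$, and that $\Phi'''$ is bounded there independently of $R$. Define
\[
\cN=e^{V\Phi(u_*)}\big(-\kappa\Phi''(u_*)\big)^{-1/2}.
\]

Gaussian integration and a shift of the contour give the exact identity
\begin{equation}\label{HS}
Z_X^E\big(Oe^{t(S_B/V-m_*)}\big)=e^{-t^2/(2\kappa V)}\sqrt{\frac V{2\pi\kappa}}\int_{u_*+\R}F_O(u)\,e^{-Vu^2/(2\kappa)}\,e^{t(u/\kappa-m_*)}\,\dd u.
\end{equation}
We split the contour into the segment $I=u_*+[-\eta/4,\eta/4]\subset\Delta'$, the rest of the right half-line, and the left half-line.

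\emph{The local integral.} On $I$ we have $\re\Phi(u)\le\re\Phi(u_*)-|u-u_*|^2/(4\kappa)$. Substitute $u=u_*+V^{-1/2}\xi$ and expand $\Phi$ to second order. The complex measure $\cN^{-1}\sqrt{V/(2\pi\kappa)}\,e^{V\Phi}\dd u$ on $I$ has mass $1+o(1)$, total variation at most $\sqrt3$, and Gaussian tails on the scale $V^{-1/2}$. Also $|F_O/F_1-1|\le2/K$ and $t|u_*/\kappa-m_*|\le1/K$. For large $R$, the contribution of $I$ is therefore $\cN(1+O(1/K))$, with an absolute implied constant.

\emph{The right half-line.} Write $u=\xi+i\im u_*$ with $\xi>0$. Then
\begin{equation}\label{slope}
\frac1V\frac{\dd}{\dd\xi}\log\big|F_O(u)e^{-Vu^2/(2\kappa)}\big|=\xi\Big(\frac{\re\mm_O(u)}\xi-\frac1\kappa\Big).
\end{equation}
On $\Delta'$ we have $\mm_O=\mm_1+o(1)$, by Cauchy's estimate for $\log(F_O/F_1)$. For large $R$, the expression \eqref{slope} is thus at least $\eta/(16\kappa)$ at the left endpoint of $I$, and at most $-\eta/(16\kappa)$ at the right endpoint. By \eqref{mono}, the factor in parentheses decreases in $\xi$. So $|F_Oe^{-Vu^2/(2\kappa)}|$ increases to the left of $I$, and decays at a rate proportional to $V$ to the right of $I$. At the endpoints of $I$ it is already exponentially small in $V$ compared with $|\cN|$. This part of the contour contributes $o(|\cN|)$, even when the integrand is replaced by its modulus.

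\emph{The left half-line.} Since $F_O$ has no zeros in $\HH$, it is a constant times $\prod_{j=1}^V(e^u+z_je^{-u})$ with $|z_j|\le1$. By \eqref{reflect}, $|F_O(-\bar u)|\le|F_O(u)|$ for $u\in\HH$. This reflection preserves the contour and the modulus of the Gaussian factor. Moreover, $|e^{tu/\kappa}|\le1$ on the left half-line. By the two preceding estimates with $t=0$, this part contributes at most $2|\cN|e^{-t\re m_*}(1+2/K)$ in modulus.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Increase $K$ so that $e^{-K\re m_*}\le1/K$ and $K\ge4C_0$. We check Assumption~\ref{ass:crit} for the weights \eqref{Pi} and all large $R$. The required traces lie in $\cS$ by (S1) and (S2).

\emph{Condition \eqref{A1}.} Apply Lemma~\ref{lem:saddle} with $X=Q$ and $O=1$, at $t=0$ and $t=K$. We get $|Z_Q^E(1)|\le(1+2C_0)|\cN|$ and $|Z_Q^E(\Pi_Q)|\ge|\cN|/2$. So \eqref{A1} holds with the absolute constant $a=3+4C_0$.

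\emph{Condition \eqref{A2}.} Take $X=Q\cup Q'$, $B=B_Q$ and $O=\Pi_{Q'}$. For $u\in\Delta$,
\[
\log\frac{F_O(u)}{F_1(u)}=\int_0^K\Big(\frac1V\sum_{x\in B_{Q'}}m_x(t')-m_*\Big)\dd t',
\]
where $m_x(t')$ refers to the weight \eqref{W} with an additional field $t'/V\le1/R$ on $B_{Q'}$. The sites of $B_{Q'}$ are deep and regular. By Proposition~\ref{prop:mf}, the integral is at most $K\delta=1/K$ in modulus, so Lemma~\ref{lem:saddle} applies. Both $Z_X^E(\Pi_Q)$ and $Z_X^E(\Pi_Q\Pi_{Q'})$ are then within $2C_0|\cN|/K$ of the same number $\cN$. This proves \eqref{A2} with $\e=8C_0/K$.

\emph{Condition \eqref{A3}.} Here $N$ is allowed to depend on $R$. If $0<\varrho<1$, the polynomial $1+\varrho z+\varrho z'+zz'$ has no zeros with $|z|<1$ and $|z'|\le1$. Hence, for any $\beta,\eta_1>0$, the weight $e^{\beta\s_x\s_y+\eta_1\s_x-\eta_2\s_y}$ is stable for some $\eta_2>0$. Use this along a nearest-neighbor spanning tree of $Q$ rooted in $B_Q$, as in Step~1 above. It follows that $\Pi_Qw_QE$ has a margin independent of $E$ and of the admissible field. By (S3), every fixed function $O$ on $\{\pm1\}^Q$ then satisfies $O\preceq_QN\Pi_Q$ for some $N$.

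For large $K$ we have $\e\le\e_*(d,a)$. By Theorem~\ref{thm:crit}, $\mu_R$ has a $C^\infty$ density $\rho_R$ on $\{|\theta-\theta_0|<\gamma\}$ for all large $R$. Note that $\gamma$ does not depend on $R$.

To identify the density, consider $m_n^\Pi(h)$ for $h\in\cD$. Summing over the spins outside $X=[-L,L)^d$ produces a stable weight $E$ on $\partial X$. Single out one cell $Q\subset X$, and absorb the weights \eqref{Pi} of the other cells in $X$ into the admissible field. The origin is deep and regular. By Proposition~\ref{prop:mf}, Lemma~\ref{lem:saddle} applies to $O=(1+\s_0)/(1+m_*)$. Comparing with $O=1$ at $t=K$ gives $|m_n^\Pi(h)-m_*|\le C/K$.

By \eqref{close}, $|m(h)-m_*|\le C/K$ on $\cD$ when $K$ is large. Hence, by \eqref{poisson},
\[
|\rho_R(\theta)-\rho_*(\theta_0)|\le C/K,\qquad|\theta-\theta_0|<\gamma.
\]
Since $K$ is arbitrary and $\rho_*$ is positive and continuous on $\cB$, covering $\cK$ by finitely many sufficiently short intervals of this kind completes the proof.\qed

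\appendix

\section{Auxiliary results}

\subsection{Proof of Lemma~\ref{lem:local}}

By (S3), the magnetization at the origin is a holomorphic function of $y=e^{-2h}$ in the unit disc, bounded by $(1+|y|)/(1-|y|)$. It has positive real part and equals one at $y=0$. It therefore suffices to show that its $k$th Taylor coefficient does not depend on $n$ or $E$ once $n>(k+1)r$.

Let $P$ be the polynomial of $w_SE$ in zero field, normalized by $P(0)=1$. The magnetization is $1-2z_0\partial_{z_0}\log P$, evaluated at $z_x=y$ for all $x$. Consider a monomial of degree $k$ whose set of variables $T$ contains the origin. Its coefficient in $\log P$ is determined by the polynomial $P_T$ obtained by setting all other variables to zero.

Join two sites of $T$ if they are within distance $r$, and let $T_1$ be the component of the origin. Then $T_1$ does not meet $\partial S$, so $P_T=P_{T_1}P_{T\setminus T_1}$. The coefficient therefore vanishes unless $T=T_1$. In that case $P_T$ depends on neither $n$ nor $E$.\qed

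\subsection{Proof of Lemma~\ref{lem:bulk}}

For $z\in\HH$ we have $|\coth z|^2\le1+|\sinh z|^{-2}$ and $\re\coth z\ge|\sinh z|^{-2}\re z$. Now \eqref{Mbound} follows from \eqref{poisson} and Jensen's inequality.

For $\re h\ge0$, the map $w\mapsto M(h+bw)$ is a periodic holomorphic self-map of $\HH$, so it is not an automorphism. By the Schwarz lemma it has at most one fixed point, and its derivative there has modulus $\alpha<1$. The implicit function theorem shows that $\cB$ is open and that the fixed point depends holomorphically on $h$.

For $h\in\HH$ the image of this map is relatively compact in $\HH$, so a fixed point $m_*(h)$ exists. It is $\pi i$-periodic and tends to one at $+\infty$. By \eqref{Mbound}, $|m_*(h)|^2\le1+1/b$. Its boundary values thus exist almost everywhere, and their real part has mean one. Wherever this real part is positive, the boundary value solves \eqref{mf}. Conversely, on $\cB$ the boundary value is the solution of \eqref{mf}. Hence $\int_\cB\rho_*=1$.

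To prove \eqref{pick}, write $M$ as a self-map $f$ of the unit disc, in coordinates centered at $z_*$ and $m_*$. Since $\re z_*=b\re m_*$, we have $|f'(0)|=\alpha$. The Schwarz--Pick lemma for $f(\zeta)/\zeta$ gives $|f(\zeta)|\le t(t+\alpha)/(1+\alpha t)$, where $t=|\zeta|$. Therefore
\[
\frac{|f(\zeta)|^2}{1-|f(\zeta)|^2}\le\frac{t^2}{1-t^2}\Big(1-\frac{1-\alpha^2}{1+2\alpha t+t^2}\Big)\le\frac{1+\alpha}2\,\frac{t^2}{1-t^2}.
\]
In the original coordinates, $t^2/(1-t^2)=|z-z_*|^2/(4\re z\re z_*)$, and similarly on the left. This is \eqref{pick} with $q^2=(1+\alpha)/2$.\qed

\subsection{Proof of Lemma~\ref{lem:transmit}}

The Grace--Walsh--Szeg\H o theorem says that every value which a symmetric multi-affine polynomial takes on a product of equal discs is also taken on the diagonal of that product; see \cite{BB}. Apply it to each of the two groups of variables, and write the quadratic term as a Gaussian integral. It then suffices to show that
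\[
\int_\R\Psi(u)^V\dd u\ne0,\qquad\Psi(u)=e^{-u^2/\beta}(e^u+ze^{-u})(e^u+z'e^{-u}),
\]
for $|z|\le e^{-2\eta}$, $|z'|\le e^{2\eta'}$ and large $V$. By compactness, it is enough to prove this in some neighborhood of each point $(z,z')$ with $|z|\le e^{-2\eta}$ and $|z'|\le1$.

Fix such a point. On $\HH$ we have $\Psi'/\Psi=2(\mm(u)-u/\beta)$, where
\[
\mm(u)=\frac12\Big(\frac{1-ze^{-2u}}{1+ze^{-2u}}+\frac{1-z'e^{-2u}}{1+z'e^{-2u}}\Big),\qquad\re\mm\ge\tfrac12\tanh\eta.
\]
The map $\beta\mm$ sends $\{\re u\ge\frac\beta2\tanh\eta\}$ into a bounded subset of itself, so it has a fixed point $u_*$. By \eqref{mono}, $\re(\log\Psi)''(u_*)<0$, and $u_*$ is the unique maximum of $|\Psi|$ on the right half of the line $u_*+\R$. By \eqref{reflect} and $|z|<1$, we have $|\Psi(-\bar u)|<|\Psi(u)|$ on $\HH$. So $u_*$ is the unique maximum on the whole line.

This nondegenerate saddlepoint persists under small changes of $(z,z')$. By continuity and Gaussian decay, there is $c>0$ such that $|\Psi(u_*+\xi)|\le e^{-c\xi^2}|\Psi(u_*)|$ for all $\xi\in\R$, uniformly in a neighborhood of the given point. Shift the contour to $u_*+\R$. Laplace's method gives, uniformly in that neighborhood,
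\[
\int_\R\Psi^V\dd u=\Psi(u_*)^V\Big(\frac{2\pi}{-V(\log\Psi)''(u_*)}\Big)^{1/2}(1+o(1)),
\]
which is nonzero for large $V$.\qed

\end{document}
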